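\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\scs}{\operatorname{scs}}
\newcommand{\wh}{\operatorname{wh}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ii}{\mathbf i}
\newcommand{\rr}{\mathbf r}
\newcommand{\rb}{\overline{\mathbf r}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
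\newcommand{\lra}{\longrightarrow}

\title[Ext-branching laws modulo $\ell$]{Ext-branching laws for generic representations of general linear groups modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field and $\ell\neq p$ any prime. We compute, in every degree, the Ext spaces over $\GL_n(F)$ between irreducible generic $\ell$-modular representations of $\GL_{n+1}(F)$ and $\GL_n(F)$. This decides the modular form of Prasad's Ext-vanishing conjecture: it holds for a pair exactly when, after a half twist, the two cuspidal supports share no non-banal cuspidal representation. We also classify the irreducible $\ell$-modular representations of $\GL_{n+1}(F)$ which are projective over $\GL_n(F)$.
\end{abstract}

\maketitle

\textit{Keywords}: Branching laws, modular representations, Ext spaces

\textit{2020 Mathematics subject classification}: 22E50, 20C20, 11F70

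\section{Problem and main results}

Let $F$ be a finite extension of $\mathbb Q_p$ with residue field $\F_q$, and write $G_m=\GL_m(F)$. Fix $n\geq1$, and embed $H=G_n$ in the upper left corner of $G=G_{n+1}$. Given irreducible smooth representations $\pi$ of $G$ and $\sigma$ of $H$, the homological branching problem asks for the spaces
\[
    \Ext^i_H(\pi,\sigma),\qquad i\geq0.
\]
For generic complex representations the answer is known. The Hom space is a line \cite{JPSS,AGRS}, and the higher Ext spaces are zero, as conjectured by Prasad \cite[Conj. 5.1]{Pr} and proved by Chan--Savin \cite{CS21}.

We consider the same problem over $R=\overline{\F}_\ell$, where $\ell\neq p$. If $\ell$ divides $|\GL_n(\F_q)|$, then $H$ has infinite cohomological dimension, so there is no Euler--Poincar\'e formula to suggest an answer. Even multiplicity one can fail, as S\'echerre--Venketasubramanian observed when $q\equiv1$ modulo $\ell$ \cite{SV}.

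Let $\nu=|\det|$, and fix a square root of $q$ in $R$. Following \cite{KM}, an irreducible cuspidal representation $\rho$ of some $G_m$ is called \emph{non-banal} if $\rho\nu\simeq\rho$, and \emph{banal} otherwise. For non-banal $\rho$ put
\[
    A_\rho=\Ext^*_{G_m}(\rho,\rho),\qquad
    c_\rho=\min\left\{m_\rho(\nu^{1/2}\pi),\,m_\rho(\sigma)\right\},
\]
where $m_\rho$ is the multiplicity of $\rho$ in the cuspidal (not the supercuspidal) support. For generic $\pi$ and $\sigma$ one always has $c_\rho<\ell$. If $A$ is a graded vector space, $\Sym^kA$ denotes the $S_k$-invariants of $A^{\otimes k}$, for the permutation action with Koszul signs. Our main result holds for every $\ell\ne p$:

\begin{Thm}\label{T:Main}
Let $\pi$ and $\sigma$ be irreducible generic $R$-representations of $G$ and $H$. There is an isomorphism of graded vector spaces
\[
    \Ext^*_H(\pi,\sigma)\simeq\bigotimes_{\rho\ \text{non-banal}}\ \bigoplus_{k=0}^{c_\rho}\Sym^kA_\rho .
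\]
\end{Thm}

The algebra $A_\rho$ comes from a finite group. It is the tensor product of an exterior algebra on one generator of degree $1$ with the Ext algebra of a cuspidal representation of a finite general linear group, and the latter is periodic (Lemma \ref{L:Periodic}). This leads to a dichotomy.

\begin{Cor}\label{C:Dichotomy}
For $\pi$ and $\sigma$ as in the theorem, the following are equivalent:
\begin{enumerate}
\item $\Ext^i_H(\pi,\sigma)=0$ for all $i\geq1$;
\item $\Ext^1_H(\pi,\sigma)=0$;
\item $\Ext^i_H(\pi,\sigma)=0$ for all large $i$;
\item $\dim\Hom_H(\pi,\sigma)=1$;
\item $c_\rho=0$ for every non-banal $\rho$.
\end{enumerate}
\end{Cor}

\begin{Rmk}
\,
\begin{enumerate}
\item Let $e$ be the order of $q$ modulo $\ell$. The generic subquotient $\rho$ of $1\times\nu\times\cdots\times\nu^{e-1}$ is cuspidal and non-banal. Take $n=e$, $\sigma=\rho$ and $\pi=\nu^{-1/2}\rho\times\chi$ with $\chi$ a ramified character. Then $\Ext^*_H(\pi,\sigma)\simeq R\oplus A_\rho$. So the vanishing fails for every $\ell$ in a suitable rank.

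\item The earlier modular results known to us concern degree zero. The paper \cite{SV} treats the trivial representation $\sigma$. Kurinczuk--Matringe \cite{KM} showed that the Rankin--Selberg $L$-factor of two generic representations depends only on their banal parts. By Theorem \ref{T:Main}, the Ext spaces depend only on the complementary parts.
\end{enumerate}
\end{Rmk}

The proof has three steps. First we remove from $\pi$ the banal segments which interact with $\sigma$. This step adapts to cyclic cuspidal lines the method of Chan--Savin \cite{CS21}, who examine a shortest segment with both left and right derivatives. It also uses the exchange of an inducing factor for an auxiliary one, which goes back to \cite[Thm. 15.1]{GGP} and was applied to Ext spaces in \cite{Ch22} and \cite[Sect. 3]{Chen}.

Next we prove that the Bernstein--Zelevinsky spectral sequence of the remaining pair degenerates. Each non-banal cuspidal factor of $\sigma$ carries a periodicity class. This class acts injectively on the terms in which the factor survives, and by zero on the terms in which it has been replaced by its Whittaker space. No non-zero differential is compatible with these actions. Periodicity, of a different origin, is also set against boundedness in Chen's vanishing theorem for tempered complex representations of classical groups \cite{Chen}. In the last step we identify the terms with symmetric powers.

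The same tools determine when the restriction to $H$ is projective.

\begin{Thm}\label{T:Proj}
Let $\pi$ be an irreducible $R$-representation of $G$. Then $\pi|_H$ is projective if and only if one of the following holds:
\begin{enumerate}
\item $\pi$ is cuspidal;
\item $\pi$ is the generalized Steinberg representation of a segment $[a,b]_\rho$, where $\rho$ is banal and $b-a+1$ is smaller than the number of distinct twists $\rho\nu^i$, $i\in\Z$;
\item $\pi\simeq\rho_1\times\rho_2$, where $\rho_1$, $\rho_2$ are banal cuspidal representations of the same group and $\rho_2\not\simeq\rho_1\nu^{\pm1}$.
\end{enumerate}
\end{Thm}

\begin{Rmk}
Over $\mathbb C$, the projectivity of generalized Steinberg representations is due to Chan--Savin \cite{CS21}, and the classification to Chan \cite{Ch21}. As in \cite{Ch21}, we exclude most of the other representations by producing a non-generic quotient.
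\end{Rmk}

Some conventions are in force throughout. Representations are smooth and defined over $R$, and cuspidal representations are irreducible. A representation of $G_m$ has \emph{degree} $m$. We write $\ii$ or $\times$ for normalized induction from a block upper triangular parabolic subgroup. The normalized Jacquet functors for this subgroup and for its opposite are $\rr$ and $\rb$. The supercuspidal support is denoted by $\scs$, and $\wh(X)$ is the number of generic composition factors of $X$. Finally $\theta(g)={}^tg^{-1}$. It preserves $H$, so $\Ext^*_H(\pi,\sigma)\simeq\Ext^*_H(\pi^\theta,\sigma^\theta)$.

\section{Preparations}

\subsection{Supports}\label{SS:Supports}
By Dat \cite{Dat}, the functor $\ii$ is left adjoint to $\rb$ and preserves finite generation, and finitely generated representations of products of the groups $G_m$ are noetherian. As the functors involved are exact, both adjunctions for $\ii$ hold for Ext spaces. Using resolutions by finitely generated projectives, one gets the K\"unneth formula
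\[
    \Ext^*(X_1\otimes X_2,Y_1\otimes Y_2)\simeq\Ext^*(X_1,Y_1)\otimes\Ext^*(X_2,Y_2)
\]
whenever $X_1$ is finitely generated, and either $X_2$ is finitely generated or $Y_1$ is admissible.

By Helm \cite{H1}, the Bernstein centre separates supercuspidal supports. Thus a representation of finite length is a direct sum indexed by supercuspidal supports, and all Ext spaces between different supports vanish.

The \emph{line} of a cuspidal $\rho$ is the finite set $\{\rho\nu^i:i\in\Z\}$. Let $e(\rho)$ be its cardinality if $\rho$ is banal, and let $e(\rho)=\ell$ otherwise. The \emph{cycle} of $\rho$ is the multiset $\rho+\rho\nu+\cdots+\rho\nu^{e(\rho)-1}$. A multiset $\fs$ of cuspidal representations is \emph{reduced} if it contains no cycle. A representation of finite length \emph{has support} $\fs$ if all its irreducible subquotients have supercuspidal support $\scs(\fs)=\sum_{\rho\in\fs}\scs(\rho)$.

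We recall the classification of cuspidal representations \cite[III.5.14]{V1}, \cite[Thm. 6.14]{MS1}. For each cycle $C$ of supercuspidal representations and each $j\geq0$, the generic representation with supercuspidal support $\ell^jC$ is cuspidal and non-banal. These are all the cuspidal representations which are not supercuspidal. In particular, banal cuspidal representations are supercuspidal.

\begin{Lem}\label{L:Orth}
If $X$ and $X'$ have different reduced supports, then their supercuspidal supports differ. Hence $\Ext^*(X,X')=0$.
\end{Lem}

\begin{proof}
Let $\fs$ be reduced, and let $C$ be a supercuspidal cycle. The part of $\scs(\fs)$ on the line of $C$ is $\fs_0+(\sum_ja_j\ell^j)C$. Here $\fs_0$ consists of the members of $\fs$ on this line, and $a_j$ is the multiplicity in $\fs$ of the cuspidal representation attached to $\ell^jC$. Since $\fs_0$ does not contain $C$ and $a_j<\ell$, this sum determines $\fs_0$ and all the $a_j$.
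\end{proof}

\subsection{Generic representations}
The facts recalled here are in \cite[V.7]{V2}, \cite[Sect. 7, Rmk. 8.14, Thm. 9.10]{MS1} and \cite[Sect. 2]{KM}. By a \emph{segment} we always mean a sequence $[a,b]_\rho=(\rho\nu^a,\ldots,\rho\nu^b)$ with $\rho$ cuspidal and of length $b-a+1<e(\rho)$. We call it banal if $\rho$ is banal. It defines an irreducible generic representation $\St[a,b]_\rho$, and we let $\St[b+1,b]_\rho$ be the trivial representation of $G_0$. The non-zero Jacquet modules with two blocks are
\[
    \rr\St[a,b]=\St[x,b]\otimes\St[a,x-1],\qquad
    \rb\St[a,b]=\St[a,x-1]\otimes\St[x,b],
\]
and the non-zero Bernstein--Zelevinsky derivatives are the $\St[x,b]$, for $a\leq x\leq b+1$. We call $[a,x-1]$ an initial part and $[x,b]$ a final part of $[a,b]$. We have $\St[a,b]_\rho^\theta=\St[-b,-a]_{\rho^\vee}$ and $(X\times Y)^\theta\simeq Y^\theta\times X^\theta$.

A segment $[a,b]_\rho$ \emph{precedes} another one if the latter can be written as $[a',b']_\rho$ with
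\[
    a<a'\leq b+1\leq b'.
\]
Two segments are \emph{linked} if one precedes the other. Any product $\St(\Delta_1)\times\cdots\times\St(\Delta_h)$ has exactly one generic composition factor. If the $\Delta_i$ are pairwise unlinked, the product is irreducible and independent of the order. Every irreducible generic representation is such a product, and its cuspidal support is $\sum\Delta_i$.

This support is reduced. Indeed, any two segments on a non-banal $\rho$ are linked, so there is at most one, and its length $k$ is smaller than $\ell$. We write $\St(\rho,k)$ for the corresponding factor. On a banal line, let $[a,b]_\rho$ be a longest segment. A segment containing $\rho\nu^{b+1}$ would be longer than $[a,b]_\rho$ or preceded by it, so $\rho\nu^{b+1}$ does not occur.

\subsection{Exchanging a factor}
Let $P_m\subset G_m$ be the mirabolic subgroup and $N_m$ the upper unitriangular subgroup, with its generic character $\psi$. Put $\Gamma_m=\ind_{N_m}^{P_m}\psi$ and $W_m=\ind_{N_m}^{G_m}\psi=\Gamma_{m+1}|_{G_m}$. The contragredient of $W_m$ is injective. So for $Y$ of finite length,
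\begin{equation}\label{E:GG}
    \dim\Hom(W_m,Y)=\wh(Y),\qquad \Ext^i(W_m,Y)=0\quad(i\geq1).
\end{equation}
For representations $X$ of $G_m$ and $T$ of $P_k$, Bernstein--Zelevinsky define representations $X\times T$ and $T\times X$ of $P_{m+k}$. These products are exact, and $(X\times T)\times Y\simeq X\times(T\times Y)$ by induction in stages. We use the following properties \cite[3.5, 4.12, 4.13]{BZ}, \cite[III.1]{V1}.
\begin{itemize}
\item[(\textbf{M.1})] $X|_{P_m}$ has a filtration with quotients $X^{(j)}\times\Gamma_j$, where $j=m,m-1,\ldots,1$ from bottom to top.
\item[(\textbf{M.2})] For $X$, $Y$ of positive degrees there is an exact sequence
\[
    0\lra (X|_P)\times Y\lra(X\times Y)|_P\lra X\times(Y|_P)\lra0.
\]
\item[(\textbf{M.3})] $(X\times T)|_{G_{m+k-1}}\simeq\nu^{1/2}X\times(T|_{G_{k-1}})$.
\end{itemize}
For the rest of this section, $\sigma$ is any irreducible representation of $H$.

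\begin{Def}
A representation $\xi$ of finite length and of degree $k\geq1$ is \emph{negligible} if $\scs(\nu^{1/2}\xi')\neq\scs(\sigma_1)$ for all irreducible subquotients $\xi'$ of $\xi$ and $\sigma_1\otimes\sigma_2$ of $\rb_{k,n-k}\sigma$. The condition is empty if $k>n$. A representation $X$ of finite length and of degree $m$ is \emph{totally negligible} if $X^{(j)}$ is negligible for $0\leq j<m$.
\end{Def}

\begin{Lem}\label{L:Exchange}
Let $X$ be totally negligible of degree $m$, and let $Y$ have degree $n+1-m$. Then
\[
    \Ext^*_H(X\times Y,\sigma)\simeq\Ext^*_H(\Gamma_m\times Y,\sigma)^{\oplus\wh(X)}.
\]
In particular, if $m=n+1$ then $\Ext^*_H(X,\sigma)$ is concentrated in degree $0$ and has dimension $\wh(X)\wh(\sigma)$.
\end{Lem}

\begin{proof}
By (\textbf{M.1})--(\textbf{M.3}), $(X\times Y)|_H$ contains $(\Gamma_m\times Y)^{\oplus\wh(X)}$, and the quotient is filtered by representations $\nu^{1/2}X^{(j)}\times T$ with $0\leq j<m$. For each of these,
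\[
    \Ext^*_H(\nu^{1/2}X^{(j)}\times T,\sigma)=\Ext^*(\nu^{1/2}X^{(j)}\otimes T,\rb\sigma)=0
\]
by the K\"unneth formula, since $X^{(j)}$ is negligible. The last assertion follows from (\ref{E:GG}).
\end{proof}

Given $\pi$ and $\sigma$, an \emph{auxiliary representation} is a product $\omega=\chi_1\times\cdots\times\chi_m$ of characters of $F^\times$ whose lines are distinct and meet neither $\scs(\pi)$ nor $\scs(\nu^{1/2}\sigma)$. We may also require them to avoid any given finite set of lines. Such $\omega$ exist in every degree, and they are generic and totally negligible. Note here that $\scs(\nu^{1/2}\sigma)$ and $\scs(\nu^{-1/2}\sigma)$ meet the same lines.

\begin{Lem}\label{L:Cut}
Let $\Delta=[a,b]_\rho$ be a banal segment and $a\leq c\leq b$. Assume that:
\begin{itemize}
\item[($*$)] no Jacquet module $\rb_{k,n-k}\sigma$ has an irreducible subquotient $\sigma_1\otimes\sigma_2$ with $\rho\nu^{c+1/2}\in\scs(\sigma_1)\subset\nu^{1/2}\Delta$.
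\end{itemize}
Let $\omega$ be auxiliary, of the same degree as $\St[a,c]$. Then for every $Y$ of the appropriate degree,
\[
    \Ext^*_H(\St[a,b]\times Y,\sigma)\simeq\Ext^*_H(\omega\times\St[c+1,b]\times Y,\sigma).
\]
\end{Lem}

\begin{proof}
Second adjointness gives an exact sequence
\[
    0\lra D\lra\St[a,c]\times\St[c+1,b]\lra\St[a,b]\lra0.
\]
By the Leibniz rule, the derivatives of the middle term are made of the products $\St[x,c]\times\St[y,b]$ with $a\leq x\leq c+1\leq y\leq b+1$. Those whose support omits $\rho\nu^c$ are the $\St[y,b]$, and each of them is also a derivative of $\St[a,b]$. Hence every irreducible subquotient of every derivative of $D$ has a support which contains $\rho\nu^c$ and lies in $\Delta$. So $\wh(D)=0$, and $D$ is totally negligible by ($*$). Lemma \ref{L:Exchange} gives $\Ext^*_H(D\times Y,\sigma)=0$, and we may replace $\St[a,b]$ by the middle term.

By ($*$) again, $\St[a,c]$ is totally negligible. Now apply Lemma \ref{L:Exchange} to $X=\St[a,c]$ and to $X=\omega$.
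\end{proof}

\section{Proof of the main theorem I: banal segments}

Until the end of Section \ref{S:Sym}, $\pi$ and $\sigma$ are irreducible and generic. Call a banal segment of $\pi$ \emph{active} if its line meets $\scs(\nu^{1/2}\sigma)$.

\begin{Prop}\label{P:Banal}
There is an irreducible generic representation $\pi^\flat$ of $G$, with the same non-banal segments as $\pi$ and no active segment, such that
\[
    \Ext^*_H(\pi,\sigma)\simeq\Ext^*_H(\pi^\flat,\sigma).
\]
\end{Prop}

\begin{proof}
We use induction on the total length of the active segments. Let $\Delta=[a,b]_\rho$ be a shortest active segment, and write $\pi=\St(\Delta)\times Y$. Consider two conditions:
\begin{itemize}
\item[(\textbf{L})] $\sigma$ has a segment $\nu^{1/2}[a,b']_\rho$ with $b'\geq b$;
\item[(\textbf{R})] $\sigma$ has a segment $\nu^{1/2}[a',b-1]_\rho$ with $a'<a$.
\end{itemize}
They cannot both hold. If they did, the second segment would precede the first. The two would also be different segments, since $0<a-a'\leq b-a'<e(\rho)$. But the segments of $\sigma$ are unlinked. Applying $\theta$ to $\pi$, $\sigma$ and $\Delta$ interchanges the two conditions and preserves the assertion to be proved. So we may assume that (\textbf{L}) fails.

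If no segment of $\sigma$ starts at $\rho\nu^{a+1/2}$, put $c=a$. Otherwise let $\nu^{1/2}[a,c-1]_\rho$ be the longest such segment. In both cases $a\leq c\leq b$. We claim that ($*$) holds.

Suppose that $\sigma_1\otimes\sigma_2$ violates ($*$). By the geometric lemma, the support of $\sigma_1$ is a sum of initial parts of segments of $\sigma$. All its members are supercuspidal, because $\nu^{1/2}\Delta$ contains no cycle. One of these initial parts contains $\rho\nu^{c+1/2}$ and lies in $\nu^{1/2}\Delta$. Since $\rho\nu^{a-1}\notin\Delta$, it is an initial part of a segment $\nu^{1/2}[x,y]_\rho$ of $\sigma$ with $a\leq x\leq c\leq y$. The case $x=a$ contradicts the choice of $c$. If $x>a$, then $c>a$, and the segment $\nu^{1/2}[a,c-1]_\rho$ of $\sigma$ precedes $\nu^{1/2}[x,y]_\rho$. This contradiction proves the claim.

By Lemma \ref{L:Cut} we may replace $\pi$ by
\[
    \pi'=\omega\times\St[c+1,b]\times Y.
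\]
We check that the segments of $\pi'$ are unlinked. Let $[x,y]\subset[a,b]$, and suppose that $[x,y]$ precedes a segment $[a',b']_\rho$ of $Y$, so that $x<a'\leq y+1\leq b'$. Then $a<a'\leq b+1$. Also $b'>b$, because $[a',b']$ is at least as long as $\Delta$. So $\Delta$ precedes $[a',b']$, which is impossible. Symmetrically, no segment of $Y$ precedes $[x,y]$. Thus $\pi'$ is irreducible and generic.

The existence of the banal $\rho$ shows that $q\neq1$ in $R$. So the characters in $\omega$ are banal, and they are not active. Hence $\pi'$ has the same non-banal segments as $\pi$, and the induction hypothesis applies to it.
\end{proof}

\section{Proof of the main theorem II: non-banal segments}

\subsection{Periodicity}\label{SS:Period}
Let $\rho$ be a cuspidal representation of $G_m$. The theory of types \cite[III.5]{V1}, \cite[Sect. 3 and 5]{MS2} provides the following data:
\begin{itemize}
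\item an open subgroup $\mathbf J\subset G_m$ and a normal open pro-$p$ subgroup $J^1$ of it, with $\mathbf J/J^1=\Z\times\mathcal G$, where $\mathcal G=\GL_f(\F_Q)$, $Q$ is a power of $q$, and $\nu$ takes the value $Q^{-f}$ on the generator of $\Z$;
\item a representation $\kappa$ of $\mathbf J$, irreducible on $J^1$, and a cuspidal representation $\bar\rho$ of $\mathcal G$, on which we let $\Z$ act trivially.
\end{itemize}
The exact functor $\mathsf L(V)=\ind_{\mathbf J}^{G_m}(\kappa\otimes V)$ on representations of $\Z\times\mathcal G$ has the exact right adjoint $\mathsf K=\Hom_{J^1}(\kappa,-)$, and
\[
    \mathsf L(\bar\rho)\simeq\rho,\qquad\mathsf K(\rho)\simeq\bar\rho.
\]
Therefore $\mathsf L$ induces an isomorphism of graded algebras
\begin{equation}\label{E:A}
    H^*(\Z,R)\otimes B\simeq\Ext^*_{G_m}(\rho,\rho),\qquad B=\Ext^*_{\mathcal G}(\bar\rho,\bar\rho).
\end{equation}
If $\rho$ is non-banal, applying $\mathsf K$ to $\rho\nu\simeq\rho$ shows that $Q^f=1$ in $R$.

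\begin{Lem}\label{L:Periodic}
If $\rho$ is non-banal, then $\bar\rho$ is a non-projective periodic $R\mathcal G$-module. There is a class $u_\rho\in A_\rho$ of positive even degree such that left multiplication by $u_\rho$ is injective on $A_\rho$.
\end{Lem}

\begin{proof}
The restriction of $\bar\rho$ to the mirabolic subgroup of $\mathcal G$ is induced from a character of the unitriangular $p$-subgroup \cite[III.1--2]{V1}. So this restriction is projective, and $\dim\bar\rho=\prod_{0<i<f}(Q^i-1)$. Since $\ell$ divides $Q^f-1$, the $\ell$-part of $|\mathcal G|$ does not divide $\dim\bar\rho$. Hence $\bar\rho$ is not projective.

Let $E\subset\mathcal G$ be an elementary abelian $\ell$-subgroup. It acts on a simple submodule of the space of row vectors $\F_Q^f$ through a cyclic quotient $E/E_0$. The group $E_0$ fixes a non-zero row vector, so it is conjugate into the mirabolic subgroup. Thus $\bar\rho|_{E_0}$ is projective, and the spaces
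\[
    \Ext^i_E(\bar\rho,\bar\rho)=H^i\left(E/E_0,\End_{E_0}(\bar\rho)\right)
\]
have bounded dimension. So $\bar\rho|_E$ has complexity at most one.

By Alperin--Evens \cite{AE}, the complexity of a module is the maximum of its complexities over elementary abelian subgroups. A non-projective indecomposable module of complexity one is periodic \cite[Sect. 5.10]{Ben}. We get an isomorphism $\Omega^d\bar\rho\simeq\bar\rho$ with $d>0$ even, that is, a class $u\in B^d$ which is invertible in the Tate Ext algebra of $\bar\rho$. The algebra $B$ embeds in the Tate Ext algebra; in degree zero this is because $\bar\rho$ is simple and not projective. Take $u_\rho=1\otimes u$ in (\ref{E:A}).
\end{proof}

\subsection{Degeneration}
Put $\fc=\sum c_\rho\,\rho$. For a multiset $\fs=\sum k_\rho\,\rho$ contained in $\fc$, let $\tau_\fs$ be the irreducible product of the $\St(\rho,k_\rho)$.

\begin{Prop}\label{P:Degenerate}
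We have $\Ext^*_H(\pi,\sigma)\simeq\bigoplus_{\fs\subset\fc}\Ext^*(\tau_\fs,\tau_\fs)$.
\end{Prop}

\begin{proof}
By Proposition \ref{P:Banal} we may assume that $\pi$ has no active segment. Put $\pi_k=\nu^{1/2}\pi^{(n+1-k)}$, which has degree $k$. By (\textbf{M.1}) and (\textbf{M.3}) there is a filtration
\[
    0=F_{-1}\subset F_0\subset\cdots\subset F_n=\pi|_H,\qquad F_k/F_{k-1}\simeq\pi_k\times W_{n-k}.
\]

$\bullet$ \textit{Step 1: the graded pieces.} The representation $\pi_k$ is filtered by products of final parts of the segments of $\nu^{1/2}\pi$. These products have reduced supports, and no banal member of these supports occurs in the cuspidal support of $\sigma$. Let $X$ have degree $k$ and support $\fs$, where $\fs$ is contained in the cuspidal support of $\sigma$. If $\fs\subset\fc$, exactly one of the products has support $\fs$, namely $\tau_\fs$. Otherwise none does. By Lemma \ref{L:Orth},
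\begin{equation}\label{E:Select}
    \Ext^*(\pi_k,X)\simeq
    \begin{cases}
    \Ext^*(\tau_\fs,X)&\text{if }\fs\subset\fc,\\
    0&\text{otherwise.}
    \end{cases}
\end{equation}
The module $\rb_{k,n-k}\sigma$ is filtered by representations $\sigma_1\otimes\sigma_2$. Here $\sigma_1$ is a product of initial parts of the segments of $\sigma$, and $\wh(\sigma_2)=1$. Each $\fs\subset\fc$ of total degree $k$ is the support of exactly one $\sigma_1$, namely $\tau_\fs$. The corresponding piece splits off under the Bernstein centre of $G_k$. So second adjointness, the K\"unneth formula and (\ref{E:GG}) give
\[
    \Ext^*_H(F_k/F_{k-1},\sigma)\simeq\bigoplus_{\fs\subset\fc,\ \deg\fs=k}\Ext^*(\tau_\fs,\tau_\fs).
\]
It remains to prove the vanishing of the connecting maps
\begin{equation}\label{E:Connect}
    \Ext^*_H(F_{k-1},\sigma)\lra\Ext^{*+1}_H(F_k/F_{k-1},\sigma).
\end{equation}

$\bullet$ \textit{Step 2: the operators.} Let $\rho$ be non-banal and $j<\ell$. For the Levi subgroup with $j$ equal blocks, both $\rr\St(\rho,j)$ and $\rb\St(\rho,j)$ are $\rho^{\otimes j}$. So $\St(\rho,j)$ is both a subrepresentation and a quotient of $\rho^{\times j}$. Being generic, it occurs only once, and so it is a direct summand. It follows that $\sigma$ is a direct summand of
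\[
    \Sigma=\rho_1\times\cdots\times\rho_h\times\sigma_b.
\]
Here $\rho_1,\ldots,\rho_h$ are the non-banal members of the cuspidal support of $\sigma$, with repetitions, and $\sigma_b$ is the product over the banal segments. It suffices to prove that (\ref{E:Connect}) vanishes with $\Sigma$ in place of $\sigma$.

Let $V_0=\rho_1\otimes\cdots\otimes\rho_h$, and let $u_i\in\Ext^*(V_0,V_0)$ be the class $u_{\rho_i}$ in the $i$-th factor. For any exact functor $\Phi$, the class $\Phi(u_i)$ acts by composition on $\Ext^*(-,\Phi(V_0))$. These operators, still denoted by $u_i$, commute with the long exact sequences in the first variable. They also commute with the long exact sequences arising from short exact sequences of exact functors $\Phi$.

For $S\subset\{1,\ldots,h\}$, say that a space with operators $u_i$ has \emph{type} $S$ if $u_i$ is injective for $i\in S$ and zero for $i\notin S$. If $S'\not\subset S$, an equivariant map from a space of type $S$ to one of type $S'$ is zero: apply $u_i$ with $i\in S'\setminus S$. By d\'evissage we obtain:
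\begin{itemize}
\item[($\dagger$)] Let $M$ and $M'$ have finite filtrations, stable under the $u_i$, whose quotients have types in families $\mathcal S$ and $\mathcal S'$. If $S'\not\subset S$ for all $S\in\mathcal S$ and $S'\in\mathcal S'$, then every equivariant map $M\to M'$ is zero.
\end{itemize}

$\bullet$ \textit{Step 3: the types which occur.} Write $\rho_S$ for the product of the $\rho_i$ with $i\in S$, and $\deg S$ for its degree. We have
\begin{equation}\label{E:Layer}
    \Ext^*_H(F_k/F_{k-1},\Sigma)=\Ext^*(\pi_k\otimes W_{n-k},\rb\Sigma).
\end{equation}
The geometric lemma filters the functor $V\mapsto\rb(\ii(V)\times\sigma_b)$, with exact functors as quotients. Evaluate them at $V_0$. In a non-zero quotient, each cuspidal $\rho_i$ goes entirely to $G_k$ or entirely to $G_{n-k}$. If some part of $\sigma_b$ goes to $G_k$, the quotient contributes nothing to (\ref{E:Layer}), by (\ref{E:Select}). The remaining quotients are the $\rho_S\otimes(\rho_{S^c}\times\sigma_b)$ with $\deg S=k$, one for each $S$. They contribute
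\[
    E_S=\Ext^*(\pi_k,\rho_S)\otimes\Ext^*(W_{n-k},\rho_{S^c}\times\sigma_b).
\]

We claim that $E_S$ has type $S$. For $i\notin S$, the operator $u_i$ acts on the second factor, which is concentrated in degree zero. So $u_i=0$. Now let $\fs=\sum_{i\in S}\rho_i$. By (\ref{E:Select}), the first factor is zero or equals
\[
    \Ext^*(\tau_\fs,\rho_S)=\Ext^*\Big(\rr\tau_\fs,\bigotimes_{i\in S}\rho_i\Big)=\bigotimes_{i\in S}A_{\rho_i}.
\]
For the last equality, note that $\rr\tau_\fs$ is filtered by tensor products whose factors have reduced supports. Exactly one of them has the supports $(\rho_i)_{i\in S}$, and it is $\bigotimes_{i\in S}\rho_i$. For $i\in S$, the operator $u_i$ is left multiplication by $u_{\rho_i}$ in the $i$-th factor. It is injective by Lemma \ref{L:Periodic}, which proves the claim.

Two different sets of the same degree are not contained in one another. So by ($\dagger$), the connecting maps for the filtration of $\rb\Sigma$ vanish one after another, and (\ref{E:Layer}) is filtered by the $E_S$ with $\deg S=k$.

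Finally, assume inductively that $\Ext^*_H(F_{k-1},\Sigma)$ is filtered by the $E_S$ with $\deg S<k$. A set of degree $k$ is not contained in a set of smaller degree. So (\ref{E:Connect}) vanishes for $\Sigma$ by ($\dagger$), and $\Ext^*_H(F_k,\Sigma)$ is filtered by the $E_S$ with $\deg S\leq k$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Dichotomy}]
If $\fc=0$, Proposition \ref{P:Degenerate} gives $\Ext^*_H(\pi,\sigma)=R$, in degree zero. If some $c_\rho$ is positive, then $R\oplus A_\rho$ is a direct summand of $\Ext^*_H(\pi,\sigma)$. By (\ref{E:A}) and Lemma \ref{L:Periodic}, $A_\rho$ is non-zero in degrees $0$ and $1$, and in infinitely many others.
\end{proof}

\section{Proof of the main theorem III: symmetric powers}\label{S:Sym}

As in Step 3 above, Frobenius reciprocity, the geometric lemma and Lemma \ref{L:Orth} give
\[
    \Ext^*(\tau_\fs,\tau_\fs)\simeq\bigotimes_\rho\Ext^*\left(\St(\rho,k_\rho),\St(\rho,k_\rho)\right).
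\]
So Theorem \ref{T:Main} follows from Proposition \ref{P:Degenerate} and the next result.

\begin{Prop}\label{P:Sym}
Let $\rho$ be non-banal, $k<\ell$ and $\tau=\St(\rho,k)$. Then $\Ext^*(\tau,\tau)\simeq\Sym^kA_\rho$ as graded vector spaces.
\end{Prop}

Keep the notation of Section \ref{SS:Period}, and write $R[\Z]=R[t^{\pm1}]$. The representation $U=\mathsf L(R[t^{\pm1}]\otimes\bar\rho)$ is compactly induced from the maximal simple type of $\rho$. Like $\rho$, it has no non-zero proper Jacquet module. There is an exact sequence
\begin{equation}\label{E:Koszul}
    0\lra U\xrightarrow{\ t-1\ }U\lra\rho\lra0.
\end{equation}
In Mackey's formula for $\mathsf{KL}(V)$, the terms from the non-trivial double cosets depend only on $V|_{\mathcal G}$, and do so additively. They vanish for $V=\bar\rho$, hence for $V=R[t^{\pm1}]\otimes\bar\rho$. Therefore
\[
    \Ext^*(U,U)=R[t^{\pm1}]\otimes B,\qquad\Ext^*(U,\rho)=B.
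\]

We need one more result on types \cite[Sect. 2 and 4]{MS2}, \cite{Blo}: the algebra $\End(U^{\times k})$ is the affine Hecke algebra of $\GL_k$ with parameter $Q^f$. Its Bernstein subalgebra is $R[t_1^{\pm1},\ldots,t_k^{\pm1}]$, where $t_i$ is $t$ acting on the $i$-th factor. Its $j$-th finite generator is induced from the generator for $U\times U$, placed in positions $j$ and $j+1$. Since $Q^f=1$ in $R$, this says that
\[
    \End(U^{\times k})=R[t_1^{\pm1},\ldots,t_k^{\pm1}]\rtimes S_k.
\]
The next lemma extends the commutation rule of this algebra to higher degrees.

\begin{Lem}\label{L:Flip}
For $w\in S_k$ and $\alpha\in\Ext^*(U,U)^{\otimes k}$ we have $w\,\ii(\alpha)\,w^{-1}=\ii({}^w\alpha)$, where $\alpha\mapsto{}^w\alpha$ permutes the factors with Koszul signs.
\end{Lem}

\begin{proof}
It is enough to treat simple reflections, so we may assume that $k=2$ and $w\neq1$. Put $C=\Ext^*(U,U)^{\otimes2}$. Its degree zero part $R[t_1^{\pm1},t_2^{\pm1}]$ is central, and $t_1-t_2$ is not a zero divisor in $C$.

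The geometric lemma gives natural transformations ${}^wV\to\rr\ii(V)\to V$, which form a short exact sequence for $V=U\otimes U$. By Frobenius reciprocity we get a long exact sequence
\[
    \cdots\lra C\xrightarrow{\ \ii\ }\Ext^*(U\times U,U\times U)\xrightarrow{\ o\ }C\xrightarrow{\ \delta\ }C[1]\lra\cdots,
\]
and naturality gives
\[
    o\left(\ii(\alpha)\,\beta\,\ii(\alpha')\right)=\alpha\,o(\beta)\,{}^w\alpha'.
\]
Likewise $\delta(t_2\alpha)=t_2\delta(\alpha)$ and $\delta(\alpha t_2)=\delta(\alpha)t_1$. Hence $(t_1-t_2)\delta=0$, so $\delta=0$ and $\ii$ is injective.

Put $\gamma=w\,\ii(\alpha)-\ii({}^w\alpha)\,w$. Since $o(w)$ has degree zero, it is central, and so $o(\gamma)=0$. Thus $\gamma=\ii(\beta)$ for some $\beta\in C$. From $wt_1=t_2w$ we get $\gamma t_1=t_2\gamma$, that is, $(t_1-t_2)\beta=0$. So $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Sym}]
Put $I=\rho^{\times k}$. By (\ref{E:Koszul}), the Koszul complex of $t_1-1,\ldots,t_k-1$ on $U^{\times k}$ is a resolution of $I$. It is $S_k$-equivariant. So $S_k$ acts on $I$, and there is an equivariant spectral sequence
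\[
    E_1=H^*(\Z,R)^{\otimes k}\otimes\Ext^*(U^{\times k},\tau)\ \Longrightarrow\ \Ext^*(I,\tau).
\]
Since $\rb\tau=\rho^{\otimes k}$, the space $\Hom(U^{\times k},\tau)$ is a line $R\varphi$, and $\alpha\mapsto\varphi\circ\ii(\alpha)$ identifies $B^{\otimes k}$ with $\Ext^*(U^{\times k},\tau)$. Let $\chi$ be the character by which $S_k$ acts on $R\varphi$. By Lemma \ref{L:Flip} and (\ref{E:A}), we have $E_1\simeq A_\rho^{\otimes k}\otimes\chi$.

Second adjointness also identifies $\Ext^*(I,\tau)$ with $A_\rho^{\otimes k}$ as a graded vector space. The dimensions are finite in each degree, so the spectral sequence degenerates. Since $k<\ell$, Maschke's theorem gives an isomorphism of graded $S_k$-modules
\begin{equation}\label{E:Equivariant}
    \Ext^*(I,\tau)\simeq A_\rho^{\otimes k}\otimes\chi.
\end{equation}

As $A_\rho$ has infinite dimension, the right side contains the regular representation. Hence $R[S_k]\to\End(I)$ is injective. It is bijective, because $\dim\End(I)\leq k!$ by the geometric lemma. So the $\chi$-isotypic summand $I_\chi$ of $I$ has endomorphism algebra $R$, and it is indecomposable. It maps onto $\tau$, by (\ref{E:Equivariant}) in degree zero. But $\tau$ is a direct summand of $I$ and occurs only once in $I$, so $I_\chi\simeq\tau$. Taking $\chi$-isotypic parts in (\ref{E:Equivariant}) proves the proposition, and with it Theorem \ref{T:Main}.
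\end{proof}

\section{Proof of the projectivity theorem}

Now let $\pi$ be any irreducible representation of $G$. The blocks of $G_m$ are indexed by inertial classes of supercuspidal supports. Each block is the module category of an algebra which is finite over a finitely generated central $R$-subalgebra \cite{H1,DHKM}. Each block component of $W_m$ is finitely generated \cite{H2}.

Only finitely many blocks of $W_{n-k}$ contribute to a given block of $\nu^{1/2}\pi^{(n+1-k)}\times W_{n-k}$. So every block component of $\pi|_H$ is finitely generated. It follows, as in \cite[Appendix]{CS19}, that $\pi|_H$ is projective if $\Ext^1_H(\pi,\sigma)=0$ for all irreducible $\sigma$. Indeed, after completion at a maximal ideal of the centre, the kernel of a projective cover then has no simple quotient.

\subsection{Sufficiency}
Fix an irreducible representation $\sigma$ of $H$. We use the last assertion of Lemma \ref{L:Exchange}. Note that an irreducible $\xi$ is negligible whenever $\scs(\nu^{1/2}\xi)\not\subset\scs(\sigma)$.

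In case (1), $\pi$ is totally negligible.

In case (3), $\nu^{1/2}\rho_i$ and $\nu^{-1/2}\rho_j$ are non-isomorphic supercuspidal representations for all $i$, $j$, and their degrees add up to $n+1$. So they do not both lie in $\scs(\sigma)$. After applying $\theta$ if necessary, $\scs(\sigma)$ contains neither $\nu^{1/2}\rho_1$ nor $\nu^{1/2}\rho_2$. Then $\pi$ is totally negligible.

In case (2), the representations $\rho\nu^{c+1/2}$ with $a\leq c\leq b$ are distinct, and their degrees add up to $n+1$. Choose $c$ such that $\rho\nu^{c+1/2}\notin\scs(\sigma)$. Lemma \ref{L:Cut}, followed by $\theta$, gives
\[
    \Ext^*_H(\pi,\sigma)\simeq\Ext^*_H\left(\St[-b,-c-1]_{\rho^\vee}\times\omega^\theta,\sigma^\theta\right).
\]
Consider an irreducible subquotient of positive degree of a derivative of this product. Its support contains $\rho^\vee\nu^{-c-1}$ or a character from $\omega^\theta$. Since $\rho^\vee\nu^{-c-1/2}\notin\scs(\sigma^\theta)$, the product is totally negligible for $\sigma^\theta$.

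Thus $\Ext^1_H(\pi,\sigma)=0$ in all three cases.

\subsection{Necessity}
Suppose that $\pi|_H$ is projective. We first show that
\begin{equation}\label{E:Mult}
    \dim\Hom_H(\pi,\sigma)=\wh(\pi)\wh(\sigma)
\end{equation}
for every irreducible $\sigma$. Let $\sigma[t^{\pm1}]$ be the twist of $\sigma$ by the universal unramified character $t^{\mathrm{val}\circ\det}$, and let $\sigma_x$ be its specialization at $x\in R^\times$. The $R[t^{\pm1}]$-module $M=\Hom_H(\pi,\sigma[t^{\pm1}])$ is torsion free. It is finitely generated, because the relevant block component of $\pi$ is finitely generated and $\sigma$ is admissible. So $M$ is free.

By projectivity, $M/(t-x)M=\Hom_H(\pi,\sigma_x)$. So the dimension of this space does not depend on $x$. For all but finitely many $x$, the supports $\scs(\sigma_x)$ and $\scs(\nu^{1/2}\pi)$ are disjoint. Lemma \ref{L:Exchange} then gives (\ref{E:Mult}).

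Since $\pi|_H$ has an irreducible quotient, (\ref{E:Mult}) shows that $\pi$ is generic. Assume that $\pi$ is not in the list of Theorem \ref{T:Proj}. If its cuspidal support contains a non-banal $\rho$, then $\rho$ has degree at most $n$. Multiplying $\nu^{1/2}\rho$ by characters on new lines, we get a generic $\sigma$ with $\dim\Hom_H(\pi,\sigma)\geq2$, by Theorem \ref{T:Main}. This contradicts (\ref{E:Mult}).

So all segments of $\pi$ are banal, and there are at least two. Let $m$ be the smallest degree of a member of the cuspidal support. We can write
\[
    \pi=\St[a,b]_\rho\times Y,\qquad\deg\rho=m,\quad\deg Y>m.
\]
To see this, start with any segment with $\deg\rho=m$. If $\deg Y=m$, then $Y$ is cuspidal. In that case $b>a$, since $\pi$ is not of type (3), and we interchange the two factors.

By Theorem \ref{T:Main}, the restriction of $Y$ has a generic quotient $\rho\nu^{a-1/2}\times\omega$, where $\omega$ is a product of characters on new lines. Let $\xi$ be an irreducible quotient of $\St[a,b]\times\rho\nu^{a-1}$. By (\textbf{M.2}) and (\textbf{M.3}), $\nu^{1/2}\xi\times\omega$ is a quotient of $\pi|_H$.

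We claim that $\xi$ is not generic. By second adjointness, $\rb\xi$ contains $\St[a,b]\otimes\rho\nu^{a-1}$. If $b-a+2=e(\rho)$, the generic subquotient of $\St[a,b]\times\rho\nu^{a-1}$ is cuspidal, so it is not $\xi$. If $b-a+2<e(\rho)$, the generic subquotient is $\St[a-1,b]$. Its corresponding Jacquet module is $\St[a-1,b-1]\otimes\rho\nu^b$, and $\rho\nu^b\not\simeq\rho\nu^{a-1}$. This proves the claim.

Hence $\pi|_H$ has a non-generic irreducible quotient, contrary to (\ref{E:Mult}). Theorem \ref{T:Proj} is proved.

\end{document}
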